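# Convergence of the diffusion velocity method under non-conservative particle interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the diffusion velocity method of Degond and Mustieles converges in every dimension. In this method each particle divides the force it receives by the local density of particles, so that interactions are non-symmetric and non-conservative. Following an idea from opinion dynamics, we weight the velocities by that same density. This leads to a nonlinear stability estimate which requires neither a lower bound on the numerical density nor a separation between particles. We first treat convection–diffusion equations with a variable, possibly degenerate, diffusion matrix, for positive solutions with a smooth logarithm. The method converges in $L^2$ if and only if it does so at the initial time. We then compare two types of kernels: the Gaussian kernel is Hölder stable, while kernels with an algebraically decaying Fourier transform give second order accuracy on the torus. Finally, we prove convergence of a diffusion velocity vortex method for the periodic two-dimensional Navier–Stokes equations.

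**Key words:** diffusion velocity method; non-symmetric interactions; continuum limit; degenerate diffusion; vortex method.

**AMS Subject classification:** 65M75, 65M12, 35Q84, 76M23, 82C22.

## 1 Introduction

This article addresses the convergence of the particle method introduced by Degond and Mustieles [8] in 1990. The heat equation can be read as the transport of a density $f$ by the velocity $-\nabla f/f$. The method moves particles with this velocity, after replacing $f$ by a mollification of their empirical measure. It was soon applied to viscous flows [16]. Its weak point is the division by a density which the scheme itself produces and which may become very small. Singular behaviour is indeed observed in computations [14].

Lacombe and Mas-Gallic [11] studied well-posedness and a priori estimates. Convergence results have mostly concerned other schemes. If the denominator is removed, the forces become symmetric and the limit is the quadratic porous medium equation; see Oelschläger [15], Lions and Mas-Gallic [12], and Amassad and Zhou [2]. The blob methods of [4, 5, 6] regularise the entropy instead of the velocity, so as to obtain a Wasserstein gradient flow. As pointed out in [6], the entropy estimate used in that theory needs a second convolution, which the Degond–Mustieles velocity does not have.

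The closest work is that of Agazzi, Bruno, Pasqualotto and Rigollet [1]. They obtain quantitative diffusive limits for a singular nonlocal equation of diffusion velocity type. Their particle estimate, which is uniform in time and polynomial in the parameters, is for dimension one. Balasubramanian [3] derives finite-particle bounds for a related dynamics in generative modelling, under assumptions on self-interaction and quadrature terms. To our knowledge, convergence of the particle method of [8] was open in every dimension $d\ge2$, and for the Gaussian kernel in every dimension.

We prove convergence for positive solutions with a smooth logarithm, with no restriction on the dimension or on the rank of the diffusion matrix. Our starting point is the work of Degond, Liu, Merino-Aceituno and Tardiveau [7] on opinion formation with the non-symmetric rate of Motsch and Tadmor [13]. That rate has the same denominator, and it destroys the conservation of the mean opinion. In [7] a conservation law is recovered for the linearised operator by using the local density as a weight. Here the same weight gives an exact identity for the error of the nonlinear particle system.

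Several other ingredients are borrowed. The mollified $L^2$ error and the Taylor expansion of its transport term go back to Oelschläger [15], and are close to the modulated energy method [17]. The uniform bound on a measure divided by its own mollification was used for the Motsch–Tadmor model by Karper, Mellet and Trivisa [10]. The monotonicity of the interaction energy under normalised dynamics is known, for instance for self-attention [9]. The logarithmic Gronwall argument is in the manner of Yudovich [18].

Section 2 presents the setting and discusses the results. Section 3 contains the estimates at fixed time. In Section 4 we prove the main result, Theorem 4.2, and extend it to the Navier–Stokes equations.

## 2 Discussion of the main results

### 2.1 Framework

Let $\Omega$ be $\mathbb R^d$ or $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. Objects on the torus are extended periodically, and convolutions are always taken over $\mathbb R^d$. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$. We consider

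$$\partial_tf+\nabla\cdot(af)=\nabla\cdot(S\nabla f)\quad\text{on }[0,T]\times\Omega. \tag{2.1}$$

The drift $a(t,x)$ and the symmetric matrix $S(t,x)\ge0$ are continuous, and locally Lipschitz in $x$ uniformly in $t$.

**Assumption (H).** The function $f$ is a positive classical solution of (2.1). With $b=\nabla\log f$, the fields $a$, $b$ and $Sb$ are $C^3$ in $x$, and for some $A\ge1$,

$$f\le A,\qquad \int_\Omega f_0\le A,\qquad S\le A\,\mathrm{Id},\qquad |D^ka|+|D^kb|+|D^k(Sb)|\le A\quad(k=1,2,3).$$

If $\Omega=\mathbb R^d$, then $f_0$ has a finite first moment.

Under (H), $f_t$ is the image of $f_0$ by the flow of the Lipschitz field $u=a-Sb$. Its mass is therefore constant and its first moment stays finite.

**Remark 2.1 (Examples).** On $\mathbb T^d$ with smooth coefficients, every smooth positive solution satisfies (H).

On $\mathbb R^d$, let $S$ be constant, $a$ linear, and $f_0$ the convolution of a non-degenerate Gaussian with a compactly supported probability measure. Then $f_t$ keeps this form. Thus $\log f_t$ is a quadratic polynomial plus the logarithm of the Laplace transform of a compactly supported measure. The derivatives of the second term are cumulants, which are bounded, so (H) holds. This covers the heat equation, the Ornstein–Uhlenbeck equation and the kinetic Fokker–Planck equation $\partial_tf+v\cdot\nabla_xf=\nabla_v\cdot(vf+\nabla_vf)$.

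We call a function $H$ *localized* if $|H(z)|\le Ce^{-c|z|}$ for some $c,C>0$. We set $H_\varepsilon=\varepsilon^{-d}H(\cdot/\varepsilon)$ for $0<\varepsilon\le1$. The kernel of the method is $K=G*G$, where $G\ge0$ is radial with integral one, and $G$ and $\nabla G$ are localized. With $\hat G(\xi)=\int Ge^{-i\xi\cdot z}dz$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, we consider two cases:

- i) *Gaussian case:* $\hat G(\xi)=e^{-|\xi|^2/2}$.
- ii) *Algebraic case:* for some $s>d+2$, we have $\hat G\ge c\langle\xi\rangle^{-s}$ and $|D^k\hat G|\le C\langle\xi\rangle^{-s-k}$ for $k=0,1,2$.

The second case contains the Matérn kernels $\hat G=\langle\xi\rangle^{-s}$. It also contains compactly supported kernels: multiply a Matérn kernel by $\varphi*\varphi$, with $\varphi\ge0$ a smooth radial bump function, and normalise.

Given weights $p_1,\dots,p_N>0$, the diffusion velocity method is

$$\dot X_i=a(t,X_i)-S(t,X_i)\frac{\nabla\sigma(t,X_i)}{\sigma(t,X_i)},\qquad \sigma=K_\varepsilon*\mu,\qquad \mu=\sum_{i=1}^Np_i\delta_{X_i}. \tag{2.2}$$

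Since $K\in C^2$, $\nabla\sigma$ is bounded and $\sigma(X_i)\ge p_iK_\varepsilon(0)>0$, this system has a unique solution on $[0,T]$. We measure its error by

$$\mathrm{err}(t)=\|G_\varepsilon*\mu_t-f_t\|.$$

### 2.2 Conservative properties and energy

Take $a=0$ and $S=\mathrm{Id}$, and write $\sigma_i=\sigma(X_i)$. In the Gaussian case on $\mathbb R^d$, Eq. (2.2) reads

$$\dot X_i=\frac1{2\varepsilon^2}\,\frac{\sum_jp_jK_\varepsilon(X_i-X_j)(X_i-X_j)}{\sum_jp_jK_\varepsilon(X_i-X_j)}.$$

Up to a constant factor, this is the non-symmetric drift of [7] with its sign reversed. Although the heat equation conserves the centre of mass, the scheme does not. For two particles,

$$p_1\dot X_1+p_2\dot X_2=p_1p_2\,(\sigma_2^{-1}-\sigma_1^{-1})\,\nabla K_\varepsilon(X_1-X_2),$$

which is not zero if $p_1\neq p_2$ and $X_1\ne X_2$.

The collision invariant of [7] is a test function whose derivative is the local density, so that it cancels the denominator. The corresponding operation here is to multiply $\dot X_i$ by $\sigma_i$. It gives

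$$\sum_ip_i\sigma_i\dot X_i=0,\qquad \frac12\frac d{dt}\|G_\varepsilon*\mu\|^2=-\sum_ip_i\sigma_i|\dot X_i|^2 .$$

The weight $\sigma\mu$ is the discrete form of the squared density which appears in the conservation law and the entropy of [7].

The same weight controls the error. For general $a$ and $S$,

$$\sigma_i\big(\dot X_i-u(X_i)\big)=-\big[S(\nabla\sigma-\sigma b)\big](X_i), \tag{2.3}$$

and the field in brackets is *linear* in $\mu$. In the energy balance for $\mu-f$, the denominator then appears only through the measure $\mu/\sigma$. At scale $\varepsilon$ this measure is dominated by Lebesgue measure, whatever the positions of the particles. This is why no lower bound on $\sigma$ is needed.

### 2.3 Comparison of the rates and number of particles

Theorem 4.2 shows that, for both types of kernels and for small $\mathrm{err}(0)+\varepsilon$,

$$\sup_{t\le T}\mathrm{err}(t)\le C\big(\mathrm{err}(0)+\varepsilon\big)^\theta \tag{2.4}$$

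with some $\theta>0$. In the algebraic case, if $b$ is bounded, as it always is on the torus, it gives

$$\sup_{t\le T}\mathrm{err}(t)\le C\big(\mathrm{err}(0)+\varepsilon^2\big). \tag{2.5}$$

The constants do not depend on the number, the weights or the positions of the particles. For the heat equation on the torus they do not depend on $T$ either. The loss of exponent in the Gaussian case cannot be avoided in general (Remark 4.1).

Convergence is thus decided at time zero. We deduce the

**Corollary 2.1.** *Assume (H) and let $\varepsilon\to0$.*

*i) The method converges, in the sense that $\sup_{t\le T}\mathrm{err}(t)\to0$, if and only if $\mathrm{err}(0)\to0$. This forces $N\varepsilon^d\to\infty$.*

*ii) If $f_0$ is a probability density, the $X_i(0)$ are independent with law $f_0$, and $p_i=1/N$, then*
$$\mathbb E\,\mathrm{err}(0)^2\le C\big(\varepsilon^4+(N\varepsilon^d)^{-1}\big).$$
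*Hence the method converges in probability whenever $N\varepsilon^d\to\infty$.*

*iii) Let $\Omega=\mathbb T^d$ and let $f_0$ be smooth. If the particles start on a grid of mesh $\eta$, with $1/\eta\in\mathbb N$ and $p_i=\eta^df_0(X_i(0))$, then*
$$\mathrm{err}(0)\le C\big(\varepsilon^2+(\eta/\varepsilon)^s\big).$$
*In the Gaussian case any $s>d$ is allowed. Hence the method converges whenever $\eta=o(\varepsilon)$.*

When (2.5) applies, random data with $\varepsilon=N^{-1/(d+4)}$ give an error of order $N^{-2/(d+4)}$, the classical rate of kernel density estimation. Grid data give order $\varepsilon^2$ as soon as $\eta\le\varepsilon^{1+2/s}$.

## 3 Particle model and weighted estimates

In this section time is fixed, (H) is assumed, and constants depend only on $d$, $G$, $A$ and the auxiliary kernels involved. We set

$$g=\mu-f,\qquad h=G_\varepsilon*g,\qquad w=K_\varepsilon*g=G_\varepsilon*h,\qquad E=\|h\|^2 .$$

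On $\mathbb R^d$, the functions $h$, $w$ and their gradients are bounded and integrable against $1+|x|$. In the Gaussian case the same holds for all their derivatives. This justifies the integrations by parts below.

### 3.1 The normalised measure

We define
$$m=\frac\mu\sigma=\sum_i\frac{p_i}{\sigma(X_i)}\,\delta_{X_i}.$$

**Lemma 3.1.** *Let $H$ be localized.*

*i) For every particle configuration and every $\varphi\in L^2(\Omega)$,*
$$\int_\Omega|H_\varepsilon*\varphi|^2\,dm\le C\|\varphi\|^2. \tag{3.1}$$
*On the torus, moreover, $m(\mathbb T^d)\le C$.*

*ii) For every finite measure $\lambda\ge0$ on $\Omega$,*
$$\big\||H_\varepsilon|*\lambda\big\|\le C\|G_\varepsilon*\lambda\|. \tag{3.2}$$

*Proof.* The kernel $K$ is nonnegative and continuous, with $K(0)>0$. Choose $c_0,c_1\in(0,1)$ such that $K(z)\ge c_1$ for $|z|\le c_0\sqrt d$, and tile $\mathbb R^d$ by half-open cubes $Q$ of side $c_0\varepsilon$. On such a cube $\sigma\ge c_1\varepsilon^{-d}\mu(Q)$. Therefore
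$$m(Q)\le\varepsilon^d/c_1,$$
which also holds trivially if $\mu(Q)=0$. This bounds $m(\mathbb T^d)$. Summing over the cubes and using the decay of $H$, we also get
$$\sup_y\int_{\mathbb R^d}|H_\varepsilon(x-y)|\,dm(x)\le C.$$
By the Cauchy–Schwarz inequality, $|H_\varepsilon*\varphi|^2\le\|H\|_{L^1}\,|H_\varepsilon|*|\varphi|^2$. Integrating against $m$ and applying Fubini's theorem gives (3.1).

For ii), let $J(z)=e^{-c|z|}$ with $|H|\le CJ$. Since $J(z-y)\ge J(z)J(y)$, we have $J*G\ge J\int JG$. Thus $|H_\varepsilon|*\lambda\le CJ_\varepsilon*(G_\varepsilon*\lambda)$, and Young's inequality gives (3.2). ∎

### 3.2 The transport term: algebraic and Gaussian cases

For $E\le1$, we write
$$\Phi=\begin{cases}E+\varepsilon^4&\text{(algebraic case)},\\ E\log(e/E)+\varepsilon^2&\text{(Gaussian case)}.\end{cases}$$

**Lemma 3.2.** *Let $\tilde u$ be a $C^3$ vector field on $\Omega$ with $|D^k\tilde u|\le\beta$ for $k=1,2,3$. If $E\le1$, then*
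$$\Big|\int_\Omega\tilde u\cdot\nabla w\,dg\Big|\le C\beta\,\Phi .$$

*Proof.* We have $|g|\le\mu+f$ and $\|G_\varepsilon*(\mu+f)\|\le\sqrt E+2\|f\|\le C$. Hence, by (3.2),
$$\big\||H_\varepsilon|*|g|\big\|\le C\quad\text{for every localized }H. \tag{3.3}$$
Call $I$ the integral to be estimated. Since $w=G_\varepsilon*h$ and $\nabla G$ is odd,
$$I=-\int_\Omega h(x)\int_{\mathbb R^d}\tilde u(y)\cdot\nabla G_\varepsilon(x-y)\,dg(y)\,dx .$$
We expand $\tilde u(y)$ around $x$. With $H^{jk}=z_k\partial_jG$ and $H^{jkl}=z_kz_l\partial_jG$, the terms of order $0$, $1$ and $2$ are

$$I_0=-\int h\,\tilde u\cdot\nabla h=\frac12\int(\nabla\cdot\tilde u)\,h^2,$$

$$I_1=\sum_{j,k}\int h\,\partial_k\tilde u_j\,(H^{jk}_\varepsilon*g),\qquad I_2=-\frac\varepsilon2\sum_{j,k,l}\int h\,\partial_k\partial_l\tilde u_j\,(H^{jkl}_\varepsilon*g).$$

Clearly $|I_0|\le C\beta E$. We estimate the Taylor remainders by (3.3), with $H=|z|^2|\nabla G|$ and $H=|z|^3|\nabla G|$ respectively:
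$$|I-I_0-I_1|\le C\beta\varepsilon\sqrt E,\qquad |I-I_0-I_1-I_2|\le C\beta\varepsilon^2\sqrt E. \tag{3.4}$$

**Algebraic case.** Up to factors of modulus one, the Fourier transforms of $H^{jk}$ and $H^{jkl}$ are first and second derivatives of $\xi_j\hat G$. They are therefore bounded by $C\hat G$. Plancherel's identity gives
$$\|H^{jk}_\varepsilon*g\|+\|H^{jkl}_\varepsilon*g\|\le C\sqrt E .$$
So $|I_1|+|I_2|\le C\beta E$, and we conclude by the second bound in (3.4).

**Gaussian case.** Now $H^{jk}=-\partial_j\partial_kG-\mathbf 1_{j=k}G$. After an integration by parts in $x_j$,
$$I_1=-\int(\nabla\cdot\tilde u)h^2+\varepsilon^2\sum_{j,k}\int\partial_k\tilde u_j\,\partial_jh\,\partial_kh+\varepsilon^2\int h\,\nabla(\nabla\cdot\tilde u)\cdot\nabla h .$$
Hence $|I_1|\le C\beta(E+\varepsilon^2\|\nabla h\|^2)$.

We may assume $E>0$. Consider the probability measure on frequencies which is proportional to $|\hat h(\xi)|^2=e^{-\varepsilon^2|\xi|^2}|\hat g(\xi)|^2$. Jensen's inequality for this measure, followed by (3.3), gives
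$$\exp\Big(\frac{\varepsilon^2\|\nabla h\|^2}{2E}\Big)\le\frac{\|G_{\varepsilon/\sqrt2}*g\|^2}{E}\le\frac CE .$$
Thus $\varepsilon^2\|\nabla h\|^2\le CE\log(e/E)$, and we conclude by the first bound in (3.4). ∎

### 3.3 Regions of low density

On $\mathbb R^d$ the field $b$ may be unbounded, as it is for a Gaussian solution. We cut it off where $f$ is small. Let
$$\psi=1+\log(A/f)\ge1,$$
and fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $\ell\ge1$ we set
$$\chi_\ell=\chi(\psi/\ell),\qquad b_\ell=\chi_\ell\, b,\qquad r_\ell=\nabla f-fb_\ell .$$

**Lemma 3.3.** *We have $\|f\|_{H^2}\le C$ and, with $C$ independent of $\ell$,*
$$|b_\ell|^2\le C\ell,\qquad |D^kb_\ell|+|D^k(Sb_\ell)|\le C\quad(k=1,2,3),$$
$$\|r_\ell\|^2+\|\nabla\cdot(Sr_\ell)\|^2\le Ce^{-\ell/2}.$$

*Proof.* Since $\nabla\psi=-b$ and $|D^2\psi|\le A$,
$$0\le\psi\big(x+b(x)/A\big)\le\psi(x)-\frac{|b(x)|^2}{2A}.$$
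So $|b|^2\le2A\psi$, and $f+|\nabla f|+|D^2f|\le Cf\psi$. As $f=Ae^{1-\psi}$, we have
$$f^2\psi^2\le Cfe^{-\psi/2}, \tag{3.5}$$
which gives the $H^2$ bound.

On $\{\psi\le2\ell\}$ we have $|b|+|Sb|\le C\sqrt\ell$. On this set the derivatives of $\psi/\ell$ of orders $1$ to $3$ are $O(\ell^{-1/2})$, and so are those of $\chi_\ell$. Leibniz's rule gives the bounds on $b_\ell$ and on $Sb_\ell=\chi_\ell Sb$.

Finally, $r_\ell=(1-\chi_\ell)fb$ and $Sr_\ell=(1-\chi_\ell)f\,Sb$. Hence
$$|r_\ell|+|\nabla\cdot(Sr_\ell)|\le Cf\psi\,\mathbf 1_{\psi\ge\ell},$$
and we conclude by (3.5). ∎

Since $|\hat G(\xi)-1|\le C|\xi|^2$, the $H^2$ bound implies
$$\big|\mathrm{err}-\sqrt E\big|\le\|G_\varepsilon*f-f\|\le C\varepsilon^2. \tag{3.6}$$

## 4 Continuum limit

### 4.1 Convection–diffusion equations

We introduce the dissipation
$$\mathcal D=\int_\Omega\nabla w\cdot S\nabla w\,dm\ \ge0 .$$

**Proposition 4.1 (Weighted energy balance).** *Assume (H) and fix a time at which $E\le1$. Let $\tilde b=b_\ell$ for some $\ell\ge1$, or $\tilde b=b$ if $b$ is bounded. Set $\tilde u=a-S\tilde b$ and $r=\nabla f-f\tilde b$. Let $\beta$ bound the derivatives of orders $1$ to $3$ of $\tilde b$ and $\tilde u$. Then, at that time,*
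$$\frac{dE}{dt}+\mathcal D\le C\Big(\|\tilde b\|_\infty^2E+(\beta+\beta^2)\Phi+\|r\|^2+\sqrt E\,\|\nabla\cdot(Sr)\|\Big), \tag{4.1}$$
*where $C$ depends only on $d$, $G$ and $A$.*

*Proof.* We have $E=\int(K_\varepsilon*g)\,dg$. Differentiating along the particle trajectories and along the flow of $u$, we obtain
$$\frac12\frac{dE}{dt}=\sum_ip_i\,\dot X_i\cdot\nabla w(X_i)-\int fu\cdot\nabla w\,dx. \tag{4.2}$$
Now $fu=f\tilde u-Sr$ and, as in (2.3),
$$\dot X_i=\Big[\tilde u-\frac{S(\nabla\sigma-\sigma\tilde b)}\sigma\Big](X_i).$$
Since $\sigma=w+K_\varepsilon*f$, the numerator splits according to
$$\nabla\sigma-\sigma\tilde b=\nabla w-w\tilde b+q,\qquad q=K_\varepsilon*\nabla f-\tilde b\,(K_\varepsilon*f).$$
Inserting these expressions in (4.2) gives the exact identity
$$\frac12\frac{dE}{dt}+\mathcal D=\int\tilde u\cdot\nabla w\,dg+\int\nabla w\cdot S(w\tilde b-q)\,dm-\int w\,\nabla\cdot(Sr)\,dx. \tag{4.3}$$

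The first term on the right is at most $C\beta\Phi$ by Lemma 3.2. The third is at most $\sqrt E\,\|\nabla\cdot(Sr)\|$, because $\|w\|\le\|h\|$. Since $0\le S\le A\,\mathrm{Id}$, the second is at most
$$\frac12\mathcal D+A\|\tilde b\|_\infty^2\int w^2\,dm+A\int|q|^2\,dm .$$
By (3.1) and $w=G_\varepsilon*h$, we have $\int w^2\,dm\le CE$.

It remains to estimate $q$, which we write as
$$q(x)=(K_\varepsilon*r)(x)+\int K_\varepsilon(z)\big(\tilde b(x-z)-\tilde b(x)\big)f(x-z)\,dz .$$
As $K$ is radial, $zK=-\nabla L$ for the localized function $L(z)=\int_{|z|}^\infty\tau K(\tau)\,d\tau$. Consequently
$$\int zK_\varepsilon(z)f(x-z)\,dz=-\varepsilon^2(L_\varepsilon*\nabla f)(x).$$
A first order Taylor expansion of $\tilde b$ then yields
$$|q|\le|K_\varepsilon*r|+C\beta\varepsilon^2\Big(|L_\varepsilon*\nabla f|+(|z|^2K)_\varepsilon*f\Big).$$
By (3.1) and Lemma 3.3,
$$\int|q|^2\,dm\le C\big(\|r\|^2+\beta^2\varepsilon^4\big). \tag{4.4}$$
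Since $\varepsilon^4\le\Phi$, this proves (4.1). ∎

We can now prove the main result.

**Theorem 4.2.** *Assume (H). There exist $c,C>0$ and $\theta\in(0,1]$, depending only on $d$, $G$, $A$ and $T$, such that the following holds for every solution of (2.2) with $\mathrm{err}(0)+\varepsilon\le c$.*

*i) In both the Gaussian and the algebraic case,*
$$\sup_{t\le T}\|G_\varepsilon*\mu_t-f_t\|\le C\big(\mathrm{err}(0)+\varepsilon\big)^\theta .$$

*ii) In the algebraic case, if $b$ is bounded, then with constants depending also on $\sup|b|$,*
$$\sup_{t\le T}\|G_\varepsilon*\mu_t-f_t\|\le C\big(\mathrm{err}(0)+\varepsilon^2\big).$$

*iii) For the heat equation on $\mathbb T^d$ with $f_0$ smooth and positive, i) and ii) hold with $T=\infty$ and with constants depending only on $d$, $G$ and $f_0$.*

*Proof.* i) Let $y=E+\varepsilon^2$, and consider a time at which $y\le1$. The function $x\mapsto x\log(e/x)$ increases on $(0,1]$, so $\Phi\le2y\log(e/y)$ for both types of kernels. We apply Proposition 4.1 with
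$$\tilde b=b_\ell,\qquad \ell=2\log(e/y).$$
This choice may depend on time, because the left-hand side of (4.1) does not involve $\tilde b$. By Lemma 3.3,
$$\beta\le C,\qquad \|\tilde b\|_\infty^2\le C\log(e/y),\qquad \|r\|^2+\|\nabla\cdot(Sr)\|^2\le Cy .$$
Therefore
$$\frac{dy}{dt}+\mathcal D\le C_1\,y\log(e/y). \tag{4.5}$$
The function $z=\log(e/y)$ thus satisfies $z'\ge-C_1z$. With $\theta=e^{-C_1T}$ we obtain
$$y(t)\le e\,\big(y(0)/e\big)^\theta$$
as long as $t\le T$ and $y\le1$. By (3.6), $y(0)\le C(\mathrm{err}(0)+\varepsilon)^2$. If $c$ is small, the bound above is less than $1$, so by continuity it holds on all of $[0,T]$. Using (3.6) again gives i).

ii) Take $\tilde b=b$, so that $r=0$, and let $y=E+\varepsilon^4$. While $y\le1$, Eq. (4.1) gives
$$\frac{dy}{dt}+\mathcal D\le C_1y. \tag{4.6}$$
We conclude by Gronwall's lemma, the same continuity argument and (3.6).

iii) The solution satisfies $\min f_0\le f\le\max f_0$, and its spatial derivatives decay exponentially in time. So (H) holds with one constant $A$ for all times. With $\tilde b=b$ and $\tilde u=-b$ we may take $\|\tilde b\|_\infty+\beta\le Ce^{-\kappa t}$ for some $\kappa>0$. Then (4.5) and (4.6) hold with $C_1e^{-\kappa t}$ in place of $C_1$. This coefficient is integrable on $[0,\infty)$, and the previous arguments apply. ∎

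The dissipation also controls the trajectories.

**Corollary 4.3.** *In Theorem 4.2, let $\Omega=\mathbb T^d$ and $T<\infty$. Let $Y_i$ solve $\dot Y_i=u(t,Y_i)$ with $Y_i(0)=X_i(0)$, all paths being lifted to $\mathbb R^d$. Then*
$$\sum_ip_i\sup_{t\le T}|X_i(t)-Y_i(t)|\le C\big(\mathrm{err}(0)+\varepsilon\big)^{\theta/2}.$$
*In the algebraic case the right-hand side can be replaced by $C(\mathrm{err}(0)+\varepsilon^2)$.*

*Proof.* We take $\tilde b=b$. By (2.3), Lemma 3.1 and (4.4),
$$\sum_ip_i|\dot X_i-u(X_i)|=\int|S(\nabla w-wb+q)|\,dm\le C(\mathcal D+E+\varepsilon^4)^{1/2}.$$
Integrating (4.5) in time, with $y\log(e/y)\le C\sqrt y$, gives $\int_0^T\mathcal D\,dt\le C(\mathrm{err}(0)+\varepsilon)^\theta$. In the algebraic case, (4.6) gives $\int_0^T\mathcal D\,dt\le C(\mathrm{err}(0)+\varepsilon^2)^2$. Since $u$ is Lipschitz,
$$\sup_{t\le T}|X_i-Y_i|\le C\int_0^T|\dot X_i-u(X_i)|\,dt .$$
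We multiply by $p_i$, sum over $i$ and use the Cauchy–Schwarz inequality in time. ∎

### 4.2 Choice of the initial particles

*Proof of Corollary 2.1.* All quantities are taken at time zero.

i) The equivalence follows from Theorem 4.2. Suppose that $\mathrm{err}(0)\to0$, so that $E\to0$, and fix $\tau\in(0,1)$. We claim that $\|G_{\tau\varepsilon}*g\|\to0$. In the algebraic case this follows from $\hat G(\tau\xi)\le C_\tau\hat G(\xi)$. In the Gaussian case, Hölder's inequality in the frequency variable gives
$$\|G_{\tau\varepsilon}*g\|\le\|G_\varepsilon*g\|^\alpha\,\|G_{\tau\varepsilon/2}*g\|^{1-\alpha}$$
for some $\alpha=\alpha(\tau)\in(0,1)$, and the last factor is bounded by (3.3). This proves the claim, and hence $\|G_{\tau\varepsilon}*\mu\|\to\|f_0\|$.

Keeping only the diagonal terms in the square, we find
$$\|G_{\tau\varepsilon}*\mu\|^2\ge\frac{K(0)}{(\tau\varepsilon)^d}\sum_ip_i^2\ge\frac{K(0)}{\tau^dN\varepsilon^d}\Big(\sum_ip_i\Big)^2 .$$
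By Fatou's lemma, $\liminf\sum_ip_i\ge\int f_0>0$. So $\liminf N\varepsilon^d\ge c\tau^{-d}$ with $c>0$ independent of $\tau$, and we let $\tau\to0$.

ii) By independence, the expectation of $E$ is at most $N^{-1}\|G_\varepsilon*\delta_0\|^2\le C(N\varepsilon^d)^{-1}$. We conclude by (3.6) and Theorem 4.2.

iii) Poisson's formula gives $g=\sum_{j\in\mathbb Z^d\setminus\{0\}}f_0\,e^{2\pi ij\cdot x/\eta}$. For $\varepsilon\le1$, Peetre's inequality gives $\hat G(\varepsilon(\xi+\zeta))\le C\langle\varepsilon\zeta\rangle^{-s}\langle\xi\rangle^s$. Therefore
$$\sqrt E\le C\|f_0\|_{H^s}\sum_{j\ne0}(\varepsilon|j|/\eta)^{-s}\le C(\eta/\varepsilon)^s,$$
and we use (3.6) once more. ∎

**Remark 4.1 (The Gaussian exponent).** Take $\Omega=\mathbb R$, $S=0$, $a(x)=x$, and let $G$ and $f_0$ be Gaussian. Use grid data of mesh $\varepsilon/\lambda$, truncated at $|x|\le1/\varepsilon$. At time $t$ the particles form grid data for $f_t$ with mesh $e^t\varepsilon/\lambda$. Poisson's formula and the Riemann–Lebesgue lemma give
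$$\lim_{\varepsilon\to0}\mathrm{err}(t)^2=\|f_t\|^2\sum_{j\ne0}\exp\big(-4\pi^2j^2\lambda^2e^{-2t}\big).$$
Letting $\lambda\to\infty$ shows that (2.4) requires $\theta\le e^{-2T}$ in this example.

### 4.3 The Navier–Stokes equations

Let $\nu>0$, and let $\omega$ be a smooth solution with zero mean of
$$\partial_t\omega+\nabla\cdot(U\omega)=\nu\Delta\omega,\qquad U=\nabla^\perp\Delta^{-1}\omega,\qquad\text{on }[0,T]\times\mathbb T^2 .$$
Here $\Delta^{-1}$ acts on the non-zero Fourier modes. The vorticity changes sign, so we use two families of vortices. Write $\omega_0=f_0^+-f_0^-$ with $f_0^\pm$ smooth and positive, which is always possible. The families $\mu^\pm=\sum_ip_i^\pm\delta_{X_i^\pm}$, with $p_i^\pm>0$, evolve by
$$\dot X_i^\pm=\Big[U^\varepsilon-\nu\frac{\nabla\sigma^\pm}{\sigma^\pm}\Big](X_i^\pm),\qquad\sigma^\pm=K_\varepsilon*\mu^\pm,\qquad U^\varepsilon=\nabla^\perp\Delta^{-1}(\sigma^+-\sigma^-). \tag{4.7}$$
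The right-hand side is bounded and locally Lipschitz in the positions, so the solution is global.

**Theorem 4.4.** *Fix $\gamma>0$ and set $\mathrm{err}_0=\sum_\pm\|G_\varepsilon*\mu_0^\pm-f_0^\pm\|$. There exist $\varepsilon_0,C,\theta>0$, independent of the particles, such that if $\varepsilon\le\varepsilon_0$ and $\mathrm{err}_0\le\varepsilon^\gamma$, then the solution of (4.7) satisfies*
$$\sup_{t\le T}\big\|G_\varepsilon*(\mu_t^+-\mu_t^-)-\omega_t\big\|\le\begin{cases}C(\mathrm{err}_0+\varepsilon^2)&\text{(algebraic case)},\\ C(\mathrm{err}_0+\varepsilon)^\theta&\text{(Gaussian case)}.\end{cases}$$

By Corollary 2.1 iii), the hypothesis holds, for some $\gamma$ and all small $\varepsilon$, on grids of mesh $\varepsilon^{1+\kappa}$ with any $\kappa>0$.

*Proof.* Let $f^\pm$ solve (2.1) with $a=U$, $S=\nu\,\mathrm{Id}$ and data $f_0^\pm$. These solutions are smooth, and positive by the maximum principle, so they satisfy (H). By uniqueness for the linear equation, $\omega=f^+-f^-$.

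Define $h^\pm$, $w^\pm$, $m^\pm$, $E^\pm$ and $\mathcal D^\pm$ for each family, and put $E=E^++E^-$. Let $y=E+\varepsilon^4$ in the algebraic case and $y=E+\varepsilon^2$ in the Gaussian case. We work on the maximal interval, starting at $0$, on which
$$y\log(e/\varepsilon)\le1. \tag{4.8}$$

Compared with (2.2), each particle has the additional velocity
$$V=U^\varepsilon-U=G_\varepsilon*\nabla^\perp\Delta^{-1}(h^+-h^-)+(K_\varepsilon*U-U).$$
The last term is $O(\varepsilon^2)$ uniformly, and $\nabla^\perp\Delta^{-1}$ is bounded on $L^2(\mathbb T^2)$. Lemma 3.1 therefore gives
$$\int|V|^2\,dm^\pm\le Cy .$$
By the Cauchy–Schwarz inequality on the Fourier series and (4.8),
$$\|V\|_\infty^2\le CE\sum_{k\in\mathbb Z^2\setminus\{0\}}\frac{\hat G(2\pi\varepsilon k)^2}{|k|^2}+C\varepsilon^4\le CE\log(e/\varepsilon)+C\varepsilon^4\le C .$$

By (4.2), inequality (4.1) with $\tilde b=\nabla\log f^\pm$ holds for $E^\pm$ once we add to its right-hand side the term
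$$2\int V\cdot\nabla w^\pm\,d\mu^\pm=2\int\sigma^\pm V\cdot\nabla w^\pm\,dm^\pm\le\mathcal D^\pm+\frac1\nu\int(\sigma^\pm)^2|V|^2\,dm^\pm .$$
Since $0\le\sigma^\pm\le A+|w^\pm|$, the last integral is at most
$$2A^2\int|V|^2\,dm^\pm+2\|V\|_\infty^2\int(w^\pm)^2\,dm^\pm\le Cy .$$
The terms $\mathcal D^\pm$ cancel. Summing over the two families, we get $y'\le Cy$ in the algebraic case and $y'\le Cy\log(e/y)$ in the Gaussian case.

As in the proof of Theorem 4.2, it follows that $y\le Cy(0)$ and $y\le Cy(0)^\theta$ respectively. In both cases $y$ is bounded by a constant times a positive power of $\varepsilon$. For small $\varepsilon_0$, inequality (4.8) is then strict, so it holds on all of $[0,T]$. We conclude by (3.6). ∎

## 5 Conclusions

We have shown that the diffusion velocity method is stable near every solution satisfying (H), in any dimension and for degenerate diffusion. Convergence at the initial time then implies convergence on the whole time interval. Algebraic kernels give Lipschitz stability when $\nabla\log f$ is bounded, whereas the Gaussian kernel gives in general only Hölder stability. The same estimate is strong enough to absorb a Biot–Savart coupling.

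The proof rests on the observation of [7] that a normalised interaction becomes tractable when it is weighted by its own normalisation. For the particle method, this weight makes the velocity error linear in the empirical measure. The remaining nonlinearity is the measure $\mu/\sigma$, which obeys a universal bound.

Our results do not cover a single family of particles spreading into vacuum, since (H) excludes compactly supported solutions. On the torus, smooth data which vanish or change sign can be split into two positive families, as in Section 4.3. We have not treated boundaries or discretisation in time.

## Data statement

This work is theoretical and uses no data.

## References

[1] A. Agazzi, G. Bruno, F. Pasqualotto, P. Rigollet, Quantitative diffusive limits for singular nonlocal transport, arXiv:2609.11837.

[2] A. Amassad, D. Zhou, A deterministic particle method for the porous media equation, arXiv:2501.18745.

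[3] K. Balasubramanian, Finite-particle convergence rates for conservative and non-conservative drifting models, arXiv:2605.22795.

[4] J. A. Carrillo, K. Craig, F. S. Patacchini, A blob method for diffusion, *Calc. Var. Partial Differential Equations* 58 (2019).

[5] J. A. Carrillo, A. Esposito, J. Skrzeczkowski, J. S.-H. Wu, Nonlocal particle approximation for linear and fast diffusion equations, arXiv:2408.02345.

[6] K. Craig, M. Jacobs, O. Turanova, Nonlocal approximation of slow and fast diffusion, arXiv:2312.11438.

[7] P. Degond, J.-G. Liu, S. Merino-Aceituno, T. Tardiveau, Continuum dynamics of the intention field under weakly cohesive social interactions, arXiv preprint, July 2016.

[8] P. Degond, F.-J. Mustieles, A deterministic approximation of diffusion equations using particles, *SIAM J. Sci. Statist. Comput.* 11 (1990).

[9] B. Geshkovski, C. Letrouit, Y. Polyanskiy, P. Rigollet, A mathematical perspective on Transformers, arXiv:2312.10794.

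[10] T. Karper, A. Mellet, K. Trivisa, Existence of weak solutions to kinetic flocking models, *SIAM J. Math. Anal.* 45 (2013).

[11] G. Lacombe, S. Mas-Gallic, Presentation and analysis of a diffusion-velocity method, *ESAIM Proc.* 7 (1999).

[12] P.-L. Lions, S. Mas-Gallic, Une méthode particulaire déterministe pour des équations diffusives non linéaires, *C. R. Acad. Sci. Paris Sér. I* 332 (2001).

[13] S. Motsch, E. Tadmor, A new model for self-organized dynamics and its flocking behavior, *J. Stat. Phys.* 144 (2011).

[14] P. Mycek, G. Pinon, G. Germain, É. Rivoalen, A self-regularising DVM–PSE method for the modelling of diffusion in particle methods, *C. R. Mécanique* 341 (2013).

[15] K. Oelschläger, Large systems of interacting particles and the porous medium equation, *J. Differential Equations* 88 (1990).

[16] Y. Ogami, T. Akamatsu, Viscous flow simulation using the discrete vortex model: the diffusion velocity method, *Comput. Fluids* 19 (1991).

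[17] S. Serfaty, Mean field limit for Coulomb-type flows (appendix with M. Duerinckx), *Duke Math. J.* 169 (2020).

[18] V. I. Yudovich, Non-stationary flows of an ideal incompressible fluid, *Zh. Vychisl. Mat. Mat. Fiz.* 3 (1963).
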